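# Equivariant Hopf Structures on Representation Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every compact Lie group $G$, which representation spheres $S^V$ carry a $G$-equivariant unital multiplication. This happens exactly when every fixed space $V^H$ has dimension $0$, $1$, $3$ or $7$ and, as a representation of the Weyl group of $H$, is orientable in dimension $3$ and spin in dimension $7$. The same condition characterizes the stems $\pi_V^G(\mathbb S)$ that contain an element of Hopf invariant one.

To prove existence, we locate a single obstruction in twisted stable cohomotopy. A symmetry argument removes it at odd primes, and a comparison with the octonions removes it at the prime $2$.

## 1. Introduction

The purpose of this paper is to solve the Hopf invariant one problem for representation spheres. A *Hopf structure* on a based $G$-space $X$ is a $G$-map $X\times X\to X$ that extends the fold map $X\vee X\to X$. Adams [Ad1] proved that $S^n$ has a nonequivariant Hopf structure only for $n=0,1,3,7$. Equivariant examples come from automorphisms of $\mathbb C$, $\mathbb H$ and $\mathbb O$, that is, from representations factoring through $O(1)$, $SO(3)$ or $G_2$. These do not exhaust the possibilities, and the answer takes the following form.

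**Definition.** A representation $V$ of a compact Lie group $G$ is *admissible* if, for every closed subgroup $H$,

1. $\dim V^H\in\{0,1,3,7\}$;
2. if $\dim V^H=3$, then $N_G(H)/H$ acts on $V^H$ through $SO(3)$;
3. if $\dim V^H=7$, then the action of $N_G(H)/H$ on $V^H$ lifts to $\mathrm{Spin}(7)$.

A stable class $\alpha\in\pi_V^G(\mathbb S)$ has *Hopf invariant one* if, whenever $n=\dim V^H>0$, its geometric fixed points $\Phi^H\alpha\in\pi_n^s$ are detected by $\mathrm{Sq}^{n+1}$.

**Theorem** (cf. Theorem 7.1.1). *For a representation $V$ of a compact Lie group $G$, the following are equivalent.*

- (a) *$S^V$ has a $G$-equivariant Hopf structure.*
- (b) *$\pi_V^G(\mathbb S)$ contains an element of Hopf invariant one.*
- (c) *$V$ is admissible.*

For example, a faithful $7$-dimensional representation of a finite $2$-group gives a Hopf $G$-space if and only if it is spin. Some groups that act faithfully on $S^7$ and preserve a Hopf structure do not embed in $G_2$ at all. The existence of a Hopf structure is also not detected on Sylow subgroups. See Section 7.2.

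Nearly all of the work is in proving that (c) implies (a) when $\dim V=7$. Complex and quaternionic multiplication define a product on the singular part of $S^V\times S^V$. Extending it over the free part is a stable problem, whose obstruction lies in the cohomotopy of a Thom spectrum of $-V$. Modulo changes of the product on the singular part, we show that the order of the obstruction is a power of $2$. We then show that the order is odd if $G$ has an *octonion model*. This is an odd-degree map from $S^V$ to the unit octonions, equivariant for a subgroup of odd index and compatible with conjugation in $G$. Finally, we construct a model for every admissible group.

Hopf $G$-spaces were introduced by Bredon [Br]. Iriye [Ir1] treated spheres with involution, and Ishikawa [Is] studied circle actions. The problem for compact Lie groups was taken up by Cook and Crabb [CC], together with its fibrewise version, and again by Iriye [Ir2]. A motivic analogue is treated in [BCQ]. We have seen [Is], [CC] and [Ir2] only in part or through citations. We claim no priority for the orientation and spin obstructions, which we associate with [CC], or for particular groups such as the circle. To our knowledge, the existence theorem for arbitrary $G$ is new, even for finite groups.

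Two older ideas enter the proof. Varying the multiplication on $S^3$ goes back to James [Ja]. Treating odd spheres separately away from $2$ goes back to Adams [Ad2], and Maruyama [Ma] used localization to build Hopf $G$-spaces.

### 1.1. Organization of the paper

Part 1 contains the homotopy theory. We prove necessity in Section 2, define the obstruction in Section 3, and show in Section 4 that an octonion model makes it vanish. Part 2 constructs the models. Section 5 treats groups with a central involution and Section 6 the remaining groups. Section 7 assembles the proof and gives examples.

### 1.2. Conventions

Groups are compact Lie groups, subgroups are closed, and representations are real, orthogonal and finite dimensional. We identify $S^V$ with the unit sphere of $\mathbb R\oplus V$, based at $1$. Compact semialgebraic $G$-sets are given finite $G$-CW structures [PS].

A *$2$-element* is an element whose order is a power of $2$. Such elements lift along surjective homomorphisms. A group without involutions is finite of odd order. A *Sylow subgroup* of $G$ means the preimage of a Sylow $2$-subgroup of $\pi_0G=G/G^0$. It contains a conjugate of every $2$-element.

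Put $J=S^1\cup S^1j\subset S^3\subset\mathbb H$, and let $\mathrm{Ad}\colon S^3\to SO(3)$ be conjugation. Up to conjugacy, a subgroup of $S^3$ lies in $J$, or is $S^3$, or is one of the binary polyhedral groups $2T$, $2O$, $2I$.

We use the following facts about $G_2=\mathrm{Aut}(\mathbb O)$; see [Ha].

- **(G1)** The group $S^3\times S^3$ acts on $\mathbb O=\mathbb H\oplus\mathbb H$ by the automorphisms $(b,c)(x,y)=(bx\bar b,cy\bar b)$, with kernel $\pm(1,1)$.
- **(G2)** The group $SU(3)$ and complex conjugation act by automorphisms on $\mathbb O=\mathbb C\oplus\mathbb C^3$, and $SU(3)$ contains a maximal torus of $G_2$.
- **(G3)** The group $\mathrm{Spin}(7)$ acts transitively on the unit sphere of its $8$-dimensional spin representation $\Delta$, with stabilizer $G_2$. Thus unit spinors determine octonion products on $\mathbb R\oplus\mathbb R^7$, continuously and equivariantly.

# Part 1. Obstructions to Hopf structures

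## 2. Admissible representations

In this section we show that admissibility is necessary, and we reduce its sufficiency to dimension $7$.

### 2.1. Steenrod squares

**Proposition 2.1.1.** *If $\pi_V^G(\mathbb S)$ contains an element $\alpha$ of Hopf invariant one, then $V$ is admissible.*

*Proof.* Fix $H$, and put $U=V^H$, $n=\dim U$ and $W=N_G(H)/H$. By [Ad1], $n\in\{0,1,3,7\}$. Suppose $n$ is $3$ or $7$. Let $C$ be the cofiber of the stable $W$-map $S^{2U+1}\to S^{U+1}$ obtained by suspending $\Phi^H\alpha$.

By the Thom isomorphism, $H^*(C_{hW};\mathbb F_2)$ is free over $R=H^*(BW;\mathbb F_2)$ on classes $x$ and $y$ of degrees $n+1$ and $2n+2$. Writing $w_i=w_i(U)$, we have
$$\mathrm{Sq}^ix=w_ix\ \ (i\le n),\qquad \mathrm{Sq}^{n+1}x=y,\qquad \mathrm{Sq}^1y=0,\qquad \mathrm{Sq}^2y=w_1^2y.$$
Hence, for $r\in R$ and modulo $Rx$, we have $\mathrm{Sq}^i(rx)\equiv0$ for $i\le n$ and $\mathrm{Sq}^{n+1}(rx)\equiv ry$. Applying the Adem relation
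$$\mathrm{Sq}^2\mathrm{Sq}^n=\mathrm{Sq}^1\mathrm{Sq}^{n+1}+\mathrm{Sq}^{n+1}\mathrm{Sq}^1$$
to $x$ gives $w_1=0$. If $n=7$, the relation
$$\mathrm{Sq}^4\mathrm{Sq}^6=\mathrm{Sq}^2\mathrm{Sq}^8+\mathrm{Sq}^9\mathrm{Sq}^1+\mathrm{Sq}^8\mathrm{Sq}^2$$
then gives $w_2=0$. These are the obstructions to orienting the action and to lifting it to the spin group. ∎

### 2.2. Dimension seven

If $V$ is admissible of dimension $0$, $1$ or $3$, then multiplication in $\mathbb R$, $\mathbb C$ or $\mathbb H$ is equivariant. Admissibility also passes to the image of $G$ in $O(V)$. So **from here through Section 6, we assume that $V$ is admissible, $\dim V=7$ and $G\subset SO(V)$.** Subgroups of $G$ inherit this hypothesis. We put $X=S^V$ and fix a Sylow subgroup $P$.

For $g\ne1$, the space $V^g$ has dimension $1$ or $3$. In the second case we call it a *$3$-plane*. Distinct $3$-planes meet in dimension at most $1$. The spaces $V^g$ form finitely many $G$-orbits, since their pointwise stabilizers are isotropy groups of $V^{\oplus3}$.

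The setwise stabilizer $N_E$ of a $3$-plane $E$ normalizes the pointwise stabilizer. So it acts on $E$ through a subgroup $W_E\subset SO(E)$. We may therefore fix a $G$-invariant choice of orientations of all $3$-planes.

**Lemma 2.2.1.** *Choose a lift of $G$ to $\mathrm{Spin}(7)$. Every involution $t\in G$ has $\dim V^t=3$. Every elementary abelian $2$-subgroup $\Lambda$ has $\dim\Delta^\Lambda=8/|\Lambda|$, so $|\Lambda|\le8$.*

*Proof.* The lift of $t$ is $\pm e_1\cdots e_{2r}$ for an orthonormal basis of its $(-1)$-eigenspace. This has square $(-1)^r$, so $r=2$. The lift is conjugate in $\mathrm{Spin}(7)$ to its negative, so it has trace zero on $\Delta$. ∎

## 3. The obstruction class

We now reduce the existence of a Hopf structure to the vanishing of one element in a finitely generated abelian group.

### 3.1. Twisted cohomotopy

For an oriented representation $U$ of a group $K$ and a based $K$-space $Z$, put
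$$\omega^i_K(Z;U)=\pi^i\big((Z\wedge S^{-U})_{hK}\big).$$
This is the stable cohomotopy of a Thom spectrum of $-U$. In degree zero it is represented by the $K$-space $\Omega_U=\mathrm{Map}(EK,QS^U)$. There is a $K$-map $S^U\to\Omega_U$ whose underlying map is stabilization. So a based $K$-map $\mu\colon Z\to S^U$ has a class $[\mu]\in\omega^0_K(Z;U)$.

If $Z$ is a finite complex that is free away from the basepoint, there is an Atiyah–Hirzebruch spectral sequence
$$\widetilde H^s\big(Z/K;\pi_{s-i-\dim U}(\mathbb S)\big)\Longrightarrow\omega^i_K(Z;U).$$
For such $Z$ it follows that:

- the groups $\omega^i_K(Z;U)$ are finitely generated;
- a based $K$-map $S^U\to S^{U'}$ of odd degree induces a $2$-local isomorphism;
- restriction to a subgroup of finite odd index is $2$-locally injective, by the transfer.

**Lemma 3.1.1.** *Suppose $Z$ is built from its basepoint by attaching finitely many cells $K/H\times D^i$, with $H$ finite of odd order and $i<\dim U$. Then $\omega^0_K(Z;U)_{(2)}=0$.*

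*Proof.* Such a cell contributes $\pi^{-i}(BH^{-U})$. Multiplication by $2$ is invertible on the cofiber of $S^{-\dim U}\to BH^{-U}$, and $\pi^{-i}(S^{-\dim U})=0$. ∎

### 3.2. The singular set

Let $E$ be an oriented Euclidean $3$-space, so that $S^E$ is a group of unit quaternions. Let $C_E\subset S^E\times S^E$ be the set of commuting pairs, that is, the pairs with linearly dependent imaginary parts. Put $D_E=(S^E\times S^E)/C_E$. The complement of $C_E$ is a connected $6$-manifold on which $SO(E)$ acts freely.

**Lemma 3.2.1.** *Let $W\subset SO(E)$ act by rotations on a second oriented $3$-space $E'$. Let $\mu,\delta\colon S^E\times S^E\to S^{E'}$ be based $W$-maps with $\delta=1$ on $C_E$. Then $(\mu,\delta)$ is $W$-homotopic, relative to $C_E$, to a map into $S^{E'}\vee S^{E'}$.*

*Proof.* The pair $(S^3\times S^3,S^3\vee S^3)$ is $5$-connected, with sixth homotopy group $\mathbb Z$. The source is obtained from $C_E$ by attaching free cells of dimension at most $6-\dim W$. So there is no obstruction unless $W$ is finite.

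In that case, the only obstruction lies in the top compactly supported cohomology of a connected oriented manifold. This group injects into $H^6(S^E\times S^E;\mathbb Z)$, and the obstruction maps to the degree of $(\mu,\delta)$. The degree is zero, because $\delta$ factors through $S^E\wedge S^E$ and so vanishes on $H^3$. ∎

Multiplication restricts to the fold map on the wedge, and the fold map is stably the sum of the two projections. So the lemma gives
$$[\mu\cdot\delta]=[\mu]+[\delta].\tag{3.2.2}$$
Since the homotopies are relative to $C_E$, they can be glued over a family of $3$-planes. They also give (3.2.2) on $D_E$ when $\mu=1$ on $C_E$.

Now put
$$Y=(X\vee X)\cup\bigcup_{g\ne1}X^g\times X^g,\qquad B=(X\times X)/Y,$$
so that $B$ is free away from its basepoint. Let $Y_1\subset Y$ consist of the pairs with linearly dependent imaginary parts. Then $Y$ is obtained from $Y_1$ by attaching $G\times_{N_E}(S^E\times S^E)$ along $G\times_{N_E}C_E$, for one $3$-plane $E$ in each orbit. Complex multiplication on $Y_1$ and quaternion multiplication on the $3$-planes define a $G$-map $q\colon Y\to X$ extending the fold map.

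A *correction* is a $G$-map $\delta\colon Y\to X$ that equals $1$ on $Y_1$ and sends each $S^E\times S^E$ into $S^E$. Equivalently, it is a choice of based $W_E$-map $D_E\to S^E$ for one $E$ in each orbit. Corrections form a group under pointwise multiplication. Let
$$\partial\colon\omega^0_G(Y;V)\to\omega^1_G(B;V)$$
be the connecting homomorphism. By (3.2.2), the classes $\partial[\delta]$ form a subgroup $I$.

**Definition 3.2.3.** The *obstruction class* $o(V)$ is the image of $\partial[q]$ in $\omega^1_G(B;V)/I$.

**Proposition 3.2.4.** *If $o(V)=0$, then $X$ has a $G$-equivariant Hopf structure.*

*Proof.* By (3.2.2), there is a correction $\delta$ with $\partial[q\cdot\delta]=0$. So $q\cdot\delta$ extends to a $G$-map $X\times X\to\Omega_V$.

The space $X\times X$ is obtained from $Y$ by attaching free cells of dimension at most $14$. The pair $(QS^7,S^7)$ is $13$-connected, so we can deform the extension into $X$ on the relative $13$-skeleton. The obstruction on each $14$-cell then lies in the kernel of $\pi_{13}(S^7)\to\pi_{13}(QS^7)$. This kernel is generated by the Whitehead square $[\iota_7,\iota_7]$, which is zero. ∎

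### 3.3. Odd primes

Let $\tau$ interchange the factors of $X\times X$. A superscript $+$ denotes $\tau$-invariants.

**Proposition 3.3.1.** *The order of $o(V)$ is a power of $2$.*

*Proof.* Take cohomology with coefficients in $\mathbb F_p$, for an odd prime $p$. The space $B$ is the quotient of $X\wedge X=S^{14}$ by a subcomplex of dimension at most $6+\dim G$, and $\tau$ has degree $-1$ on $S^{14}$. Thus $\widetilde H^s(B)^+=0$ for $s\ge8+\dim G$. In the Serre spectral sequence
$$\widetilde H^s(B/G^0)^+\otimes H^t(G^0)\Longrightarrow\widetilde H^{s+t}(B)^+,$$
the top right corner survives. Hence $\widetilde H^s(B/G^0)^+=0$ for $s\ge8$.

The cellular complex $\widetilde C_*(B/G^0)^+$ is therefore a bounded complex of projective $\mathbb F_p[\pi_0G]$-modules that is exact in degrees at least $8$. These modules are also injective, so the complex is homotopy equivalent to one concentrated in degrees at most $7$. It follows that $\widetilde H^s(B/G;\mathbb F_p)^+=0$ for $s\ge8$.

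This holds for all odd $p$, so it holds with coefficients in any finitely generated $\mathbb Z[1/2]$-module. By the spectral sequence of Section 3.1, $\tau$ acts as $-1$ on $\omega^1_G(B;V)[1/2]$.

On the other hand, $q\tau=q\cdot\delta$ for a correction $\delta$, because $q$ is commutative on $Y_1$. So $\tau^*\partial[q]\equiv\partial[q]$ modulo $I$. Thus $o(V)$ vanishes after inverting $2$. ∎

## 4. Octonion models

This section describes the extra structure that removes the obstruction at the prime $2$.

### 4.1. Power maps

For odd $k$, define a homomorphism $\Psi_k\colon J\to J$ and a map $\psi_k\colon\mathrm{Im}\,\mathbb H\to\mathrm{Im}\,\mathbb H$ by
$$\Psi_k(\lambda)=\lambda^k,\qquad\Psi_k(\lambda j)=\lambda^kj,\qquad\psi_k(si+r\lambda j)=si^k+r\lambda^kj,$$
where $\lambda\in S^1$ and $r,s\in\mathbb R$. The map $\psi_k$ is a linear isometry on every line. It is equivariant along $\Psi_k$, and it agrees with $\Psi_k$ on the imaginary elements of $J$. We let $\Psi_1$ denote the identity on all of $S^3$.

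**Definition 4.1.1.** A *power map* $\psi\colon E\to E'$ of Euclidean $3$-spaces is a map that becomes some $\psi_k$ in orthonormal coordinates. Its *exponent* is $|k|$. If $|k|>1$, its *axis* is the line in $E$ corresponding to $\mathbb Ri$. Two power maps from $E$ to oriented spaces have the same *shape* if they differ by an orientation-preserving isometry of the targets.

A shape is determined by the exponent, the axis if there is one, and the orientation of $E$ that makes the degree positive. If $W\subset SO(E)$ preserves the shape of $\psi$, there is a unique action of $W$ on $E'$ by rotations that makes $\psi$ equivariant.

We also write $\psi$ for the induced map $S^E\to S^{E'}$. When both spaces are oriented, this map is multiplicative on commuting pairs. So the formula
$$\psi(x)\psi(y)=\psi(xy)\,\epsilon_\psi(x,y)$$
defines a based $W$-map $\epsilon_\psi\colon D_E\to S^{E'}$.

**Lemma 4.1.2.** *There are an odd integer $n$ and a based $W$-map $\delta\colon D_E\to S^E$ such that $\psi_*[\delta]=n[\epsilon_\psi]$ in $\omega^0_W(D_E;E')$.*

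*Proof.* Since $\psi$ has odd degree, $\psi_*$ is a $2$-local isomorphism. So $\psi_*d=n[\epsilon_\psi]$ for some odd $n$ and some $d\colon D_E\to\Omega_E$. By (3.2.2), $\psi_*d$ is represented by the pointwise power $\epsilon_\psi^n$, which maps into $S^{E'}$.

The pair $(QS^3,S^3)$ is $5$-connected, with sixth homotopy group $\mathbb Z/2$, and $\psi$ induces an isomorphism on this group. The only obstruction to deforming $d$ into $S^E$ lies in $\widetilde H^6(D_E/W;\mathbb Z/2)$. By naturality it equals the corresponding obstruction for $\psi_*d$, which is zero. ∎

### 4.2. The prime two

**Definition 4.2.1.** An *octonion model* for $G$ consists of an action of $P$ on $\mathbb O$ by automorphisms and a based $P$-map $f\colon S^V\to S^{V'}$ of odd degree, where $V'=\mathrm{Im}\,\mathbb O$. We require the following.

- (a) For each involution $t\in P$, the map $f^t$ is induced by a power map $V^t\to(V')^t$. The target is oriented by the octonion product.
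- (b) If $t,t'\in P$ are involutions and $g\in G$ satisfies $gtg^{-1}=t'$, then $f^{t'}\circ g$ and $f^t$ have the same shape.

The model is *linear* if all exponents are $1$. It is *tame* if, whenever $f^t$ has an axis, some element of $C_P(t)$ acts on $V^t$ as a rotation of order $8$ about that axis.

**Remark 4.2.2.** Suppose $P\ne1$ acts freely outside the union of the $X^t$, for involutions $t\in P$. Then it is enough to define $f$ on this union. The map extends because $S^7$ is $6$-connected, and $\deg f\equiv\deg f^t\pmod2$ by Smith theory.

**Theorem 4.2.3.** *If $G$ has an octonion model, then $X$ has a $G$-equivariant Hopf structure.*

*Proof.* By Propositions 3.2.4 and 3.3.1, it suffices to show that $o(V)$ has odd order.

Choose one involution $t\in P$ in each $G$-conjugacy class, and put $E=V^t$. Then $N_E=C_G(t)$, so $W_E$ preserves the shape of $f^t$. Lemma 4.1.2 gives a $W_E$-map $D_E\to S^E$. After taking powers, we can use the same odd $n$ for every class. These maps, together with the constant map on all other orbits of $3$-planes, define a correction $\delta$.

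Let $Y_P\subset Y$ be the union of $X\vee X$ and the sets $X^t\times X^t$, for involutions $t\in P$. Let $\mu'$ be octonion multiplication. Define a $P$-map $\epsilon$ on $Y_P$ by $\mu'(f\times f)=(fq)\cdot\epsilon$. Both $\epsilon$ and $f\delta$ factor through
$$Y_P/(Y_P\cap Y_1)=\bigvee_t P_+\wedge_{C_P(t)}D_{V^t},$$
where $t$ runs over the $P$-conjugacy classes of involutions. By condition (b) and the choice of $\delta$, we have $f_*[\delta]=n[\epsilon]$ on every summand. So (3.2.2) gives
$$f_*\big(n[q]+[\delta]\big)=n\,[\mu'(f\times f)]\quad\text{in }\omega^0_P(Y_P;V').$$

The $P$-cells of $Y$ outside $Y_P$ have dimension at most $6$, since the spaces $V^g$ form finitely many $P$-orbits. Their isotropy groups contain no involution. By Lemma 3.1.1, the same identity therefore holds in $\omega^0_P(Y;V')_{(2)}$.

The right side extends over $X\times X$, so $\partial$ annihilates it. On $\omega^1(B;-)$, both restriction to $P$ and $f_*$ are $2$-locally injective. Hence $n\,\partial[q]+\partial[\delta]$ has odd order, and so does $o(V)$. ∎

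### 4.3. Change of groups

Let $P\subset N\subset G$. We say that $N$ *controls fusion* if involutions of $P$ that are conjugate in $G$ are conjugate in $N$.

**Lemma 4.3.1.**

- (a) *If $G=ON$ for a finite normal subgroup $O$ of odd order, then $N$ controls fusion.*
- (b) *If $N$ controls fusion, then a linear model for $N$ is a model for $G$. The same holds for tame models when $G^0$ is abelian.*

*Proof.* (a) If $t,t'\in P$ are conjugate involutions, then some $N$-conjugate $t''$ of $t$ has $t't''\in O$. Involutions whose product has odd order are conjugate in the group they generate, which here lies in $N$.

(b) It remains to check that $C_G(t)$ preserves the shape of $f^t$. It preserves orientation by admissibility. If $G^0$ is abelian, the image of $C_G(t)$ in $SO(V^t)$ is a proper subgroup. A proper subgroup of $SO(3)$ that contains a rotation of order $8$ preserves its axis. ∎

**Lemma 4.3.2.** *Suppose $P$ fixes a unit spinor $u$ for some lift of $G$ to $\mathrm{Spin}(7)$. Then $G$ has a linear model.*

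*Proof.* Take the octonion product attached to $u$, and let $f$ be the identity. If $t$ and $gtg^{-1}$ are involutions in $P$, then $u$ and $g^{-1}u$ both lie in the unit sphere of $\Delta^t$. This sphere is connected by Lemma 2.2.1. So the two spinors induce the same orientation of $V^t$, which is condition (b). ∎

# Part 2. Construction of octonion models

## 5. Groups with a central involution

Throughout this section, $G$ has a central involution $z$. We describe two kinds of models and show that one of them always exists.

### 5.1. Quaternionic coordinates

Write $V=E\oplus U$ with $E=V^z$. Choose a spin lift of $G$. It lies in $\mathrm{Spin}(3)\cdot\mathrm{Spin}(4)$, and we let $\widetilde G\subset(S^3)^3$ be its preimage. The projections $a,b,c\colon\widetilde G\to S^3$ describe the action on $V=\mathrm{Im}\,\mathbb H\oplus\mathbb H$ by
$$(x,y)\longmapsto(ax\bar a,\ cy\bar b).$$
Changing coordinates lets us conjugate $a$, $b$ and $c$ independently, or interchange $b$ and $c$.

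The kernel of $\widetilde G\to G$ is generated by $\zeta=(-1,-1,-1)$. After interchanging $b$ and $c$ if necessary, $z$ lifts to $\tilde z=(1,1,-1)$. The involutions of $\widetilde G$ are exactly $\zeta$, $\tilde z$ and $\zeta\tilde z$. In particular, $(a,c)$ and $(b,c)$ have finite kernels of odd order. Let $\widetilde P$ be the preimage of $P$.

### 5.2. Two constructions

A group that normalizes a circle in $S^3$ acts on that circle through a *sign character*.

**Lemma 5.2.1.** *Let $d$ be $a$ or $b$. Suppose that $d(\widetilde G)$ and $c(\widetilde G)$ are conjugate into $J$. Suppose also that $d(\widetilde P)$ and $c(\widetilde P)$ normalize circles with the same sign character on $\widetilde P$. Then $G$ has a tame model.*

*Proof.* The group $(d,c)(\widetilde G)$ has an abelian normal subgroup of index dividing $4$, so $G^0$ is abelian. The $|G:P|$-torsion of this subgroup gives a finite normal subgroup $O\subset G$ of odd order with $G=OP$. By Lemma 4.3.1, it is enough to construct a tame model for $P$.

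Let $R\subset\widetilde P$ be the kernel of the sign character. Since $\widetilde P$ is an extension of a finite $2$-group by a torus, it contains a dense increasing union of finite $2$-groups. The homomorphism $(d,c)$ is injective on this union. Hence $R$ is abelian, and every $h\in\widetilde P\setminus R$ has $h^2=\zeta$ and so inverts $R$.

After conjugation, $a$, $b$ and $c$ send $R$ into $S^1$ and send one such $h$, if any exists, to $j$. Thus $V\cong\mathbb Ri\oplus\mathbb C^3$. Here $A=R/\langle\zeta\rangle$ acts diagonally on $\mathbb C^3$ by characters $e_1,e_2,e_3$, and $h$ acts by complex conjugation.

The $e_i$ generate the character group of $A$, because the action is faithful. By Lemma 2.2.1, $e_1e_2e_3$ is trivial on involutions, so it is a square. Therefore
$$e_1^{k_1}e_2^{k_2}e_3^{k_3}=1$$
for some odd integers $k_i$. If $e_i$ has order at most $4$, we take $k_i=\pm1$.

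By (G2), the characters $e_i^{k_i}$ and complex conjugation define an action of $P$ on $\mathbb O$. Let $f$ be the identity on $\mathbb R\oplus\mathbb Ri$, and let it send $r\lambda$ to $r\lambda^{k_i}$ in the $i$th coordinate of $\mathbb C^3$.

An involution in $A$ fixes $\mathbb Ri$ and one coordinate line, and there $f$ is a power map of exponent $|k_i|$. An involution outside $A$ fixes one real line in each coordinate, and there $f$ is a linear isometry. Condition (b) for $P$ follows from equivariance, and tameness follows from the choice of the $k_i$. ∎

**Lemma 5.2.2.** *Let $l$ and $m>0$ be odd, and let $\chi\colon\widetilde G\to\{\pm1\}$ be a character. Assume that:*

1. *$l=1$ or $a(\widetilde G)\subset J$;*
2. *$m=1$, or else $b(\widetilde G)\subset J$, the group $c(\widetilde G)$ is finite, and $m\equiv1\pmod{2|c(\widetilde P)|}$;*
3. *$\Psi_mb=\chi\cdot\Psi_la$ on $\widetilde P$.*

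*Then $G$ has a model with exponent $|l|$ at $z$, and exponent $1$ or $m$ at the other involutions.*

*Proof.* Put $b'=\Psi_mb$. By (G1), the pair $(b',c)$ defines an action of all of $G$ on $\mathbb O$. We will take $f=\psi_l\oplus\varphi$.

Let $t\ne z$ be an involution of $P$. A lift $\tilde t$ has square $\zeta$, so its coordinates $a_t,b_t,c_t$ are imaginary, and
$$V^t=\mathbb Ra_t\oplus U^t,\qquad U^t=\{y: c_ty=yb_t\}.$$
Give $V^t$ the *reference orientation* defined by $a_t$ and the complex structure $y\mapsto c_ty$ on $U^t$. Orient $(V')^t$ in the same way, using $b'(\tilde t)$. These orientations do not depend on the lift and are compatible with conjugation in $G$.

If $m=1$, let $\varphi$ be the identity. Otherwise, let $\Sigma\subset S^3$ consist of those $y$ for which $yi\bar y$ is parallel or orthogonal to an element of order $4$ in $c(\widetilde P)$. This set contains the unit circle of every $U^t$, and it is invariant under $c(\widetilde P)$ on the left and $J$ on the right.

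The set $\Sigma$ lies over a proper closed subset of $S^2$, where the Hopf bundle is trivial. So there is a map $\rho_0\colon\Sigma\to S^1$ with $\rho_0(y\lambda)=\rho_0(y)\lambda$. A suitable power $\rho$ of
$$\prod_{\gamma\in c(\widetilde P)}\rho_0(\gamma y)\,\overline{\rho_0(\gamma yj)}$$
then satisfies
$$\rho(\gamma y)=\rho(y),\qquad\rho(y\lambda)=\rho(y)\lambda^{m-1},\qquad\rho(yj)=\overline{\rho(y)}.$$

Put $\varphi(y)=y\rho(y)$ and extend radially. This map intertwines the actions of $\widetilde P$ through $(b,c)$ and $(b',c)$. If $b_t\in S^1$, then $\varphi$ multiplies angles in $U^t$ by $m$. If $b_t\in S^1j$, the three identities show that $\rho^2$ is constant on the unit circle of $U^t$, so $\varphi$ is right multiplication by a constant.

The group $P^0$ acts on $U$ by right multiplication, and it does so faithfully by admissibility. Hence stabilizers in $P$ of points outside $E$ are finite $2$-groups. By Remark 4.2.2, $f$ extends over $X$.

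In all cases $\psi_l(a_t)=\chi(\tilde t)\,b'(\tilde t)$. So, in the reference orientations, $f^t$ is either an isometry of degree $\chi(\tilde t)$ or a power map of degree $m\chi(\tilde t)$ with axis $\mathbb Ra_t$. These data, and the octonion orientations, are invariant under conjugation in $G$. The shape of $f^z=\psi_l$ is $G$-invariant by (1). ∎

### 5.3. Existence of a model

**Proposition 5.3.1.** *A group $G$ with a central involution has an octonion model. If $G$ is finite, the model can be chosen tame.*

*Proof.* Suppose first that some $2$-element $g\in\widetilde G$ has exactly one of $a(g),b(g)$ in $\{\pm1\}$. After conjugating and multiplying by $\zeta$ if necessary, we have $g\in\widetilde P$, $d(g)=1$ and $d'(g)\ne\pm1$, where $\{d,d'\}=\{a,b\}$.

Put $K=\ker d$ and $O=K\cap\ker c$, so that $O$ has odd order. The only involution of $K$ is $\tilde z$, and $d'(\tilde z)=1$. So $d'$ sends every element of order $4$ in $K$ to $\pm1$, and $g$ has order at least $8$.

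If $c(K)$ were nonabelian, it would contain a generalized quaternion $2$-group containing $c(g)$. This would lift to a subgroup of $K$ containing $g$. Such a group is generated by elements of order $4$, which contradicts $d'(g)\ne\pm1$. So $c(K)$ is abelian, and $c(\widetilde G)$ normalizes the circle through $c(g)$. If $\varepsilon$ is its sign character, then
$$hgh^{-1}\in g^{\varepsilon(h)}O\qquad(h\in\widetilde G).$$

Thus $\langle g\rangle O$ is a finite normal subgroup. Its image under $d'$ has a cyclic Sylow $2$-subgroup of order at least $4$. None of $2T$, $2O$, $2I$, $S^3$ has such a normal subgroup, so $d'(\widetilde G)$ is conjugate into $J$.

Moreover, $O\cap\widetilde P$ lies in $\widetilde G^0$, which centralizes every finite normal subgroup. So $hgh^{-1}=g^{\varepsilon(h)}$ for $h\in\widetilde P$. Therefore $d'(\widetilde P)$ normalizes the circle through $d'(g)$ with sign character $\varepsilon$, and Lemma 5.2.1 applies.

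Now suppose there is no such $g$. Then both projections of
$$\overline\Gamma=(\mathrm{Ad}\,a,\mathrm{Ad}\,b)(\widetilde G)\subset SO(3)\times SO(3)$$
have finite kernels of odd order. So $\overline\Gamma$ has dimension $3$, $1$ or $0$.

*Dimension $3$.* Both projections are onto. Their kernels are finite normal subgroups of $SO(3)$, so they are trivial. Hence $\overline\Gamma$ is the graph of an inner automorphism. After conjugation $b=\chi a$ for a character $\chi$, and Lemma 5.2.2 applies with $l=m=1$.

*Dimension $1$.* After conjugation, $a(\widetilde G)$ and $b(\widetilde G)$ are both $S^1$ or both $J$. Let $m$ be the order of the kernel of the first projection. Then $\mathrm{Ad}\,\Psi_mb$ factors through $\mathrm{Ad}\,a$, by a surjective endomorphism of $SO(2)$ or $O(2)$ with kernel of odd order. After a further conjugation,
$$\Psi_mb=\chi\cdot\Psi_la\quad\text{on }\widetilde G$$
for some odd $l$ and some character $\chi$. We may multiply $l$ and $m$ by a common odd number. If $c(\widetilde G)$ is finite, then $|c(\widetilde P)|$ is a power of $2$. So Lemma 5.2.2 applies if $m=1$ or if $c(\widetilde G)$ is finite.

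Suppose then that $m>1$ and $c(\widetilde G)$ is infinite. We claim that $\ker(a,b)$ is finite. Otherwise its image under $c$ contains the identity component of $c(\widetilde G)$, and hence all squares in $c(\widetilde G)$. Choose $h$ with $a(h)=\pm1$ and $\mathrm{Ad}\,b(h)$ of order $m$. Multiply $h^2$ by an element of $\ker(a,b)$ so that its last two coordinates become conjugate. The result acts nontrivially on $V$, but it fixes $E$ and a nonzero vector of $U$. This contradicts admissibility.

So $\widetilde G^0$ is a circle on which $b$ and $c$ are both nontrivial. Lemma 5.2.1 then applies with $d=b$.

*Dimension $0$.* Let $\Gamma=(a,b)(\widetilde G)$. This is a finite group with Sylow $2$-subgroup $S=(a,b)(\widetilde P)$. The homomorphisms $\mathrm{Ad}\,a$ and $\mathrm{Ad}\,b$ have the same kernel on $S$, with cyclic or dihedral quotient. Two embeddings of such a group in $SO(3)$ differ by conjugation and an odd power of the rotations. So, after conjugation,
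$$b=\chi\cdot\Psi_la\quad\text{on }S$$
for a character $\chi$ of $S$. We can take $l=1$ unless $\mathrm{Ad}\,a(S)$ has an element of order $8$, in which case we may assume $a(\Gamma)\subset J$. Lemma 5.2.2 will give a tame model once we arrange that $\chi$ extends to $\Gamma$.

Let $D$ be the smallest normal subgroup of $\Gamma$ with $2$-group quotient, and put $H=S\cap D$. Since $\Gamma/D\cong S/H$, we need $\chi|_H=1$. The groups $a(D)$ and $b(D)$ have no subgroup of index $2$. So each is cyclic of odd order, $2T$ or $2I$. Their Sylow subgroups $a(H)$ and $b(H)$ have isomorphic images in $SO(3)$, so they are both trivial or both $Q_8$. In the first case we are done.

In the second case $a(\Gamma)$ is binary polyhedral, so $l=1$. The kernel of $a|_D$ is a normal subgroup of $b(D)$ whose Sylow $2$-subgroup lies in $\{\pm1\}$. So it has order at most $2$. Since $H^2(2T;\mathbb F_2)=H^2(2I;\mathbb F_2)=0$, a kernel of order $2$ would be a direct factor of $D$, which is impossible.

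Thus $a$ identifies $H$ with $Q_8$. There is an element $u\in Q_8$, unique up to sign, with
$$u\,a(h)\,u^{-1}=\chi(h)a(h)\qquad(h\in H).$$
By uniqueness, $a(S)$ commutes with $u$ up to sign. Replacing $a$ by $uau^{-1}$ therefore replaces $\chi$ by a character of $S$ that is trivial on $H$. ∎

## 6. The remaining groups

We first treat groups with a normal $2$-subgroup. We then reduce the general case to these and a few explicit exceptions.

### 6.1. Normal $2$-subgroups

**Proposition 6.1.1.** *If $G$ has a nontrivial finite normal $2$-subgroup, then it has an octonion model. If $G$ is finite, the model can be chosen tame.*

*Proof.* A minimal such subgroup $\Lambda$ is elementary abelian, of order $2$, $4$ or $8$. Order $2$ is Proposition 5.3.1. For the other cases, note that multiplying a spin lift by a character $G\to\{\pm1\}$ tensors $\Delta$ with that character.

If $|\Lambda|=8$, then $\Delta^\Lambda$ is a $G$-invariant line. After changing the lift, $G$ fixes it pointwise, and Lemma 4.3.2 applies.

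Suppose $|\Lambda|=4$, and let $t_1,t_2,t_3$ be its involutions. Then $V=\ell\oplus L_1\oplus L_2\oplus L_3$, where $\ell=V^\Lambda$ is a line and $V^{t_i}=\ell\oplus L_i$. Let $A$ be the kernel of $G\to\mathrm{Aut}(\Lambda)\times O(\ell)$. By admissibility, $A$ rotates each plane $L_i$. So $A$ is abelian, and its only involutions are the $t_i$.

By minimality, some $g\in G$ permutes the $t_i$ cyclically. Let $\lambda\colon G\to O(2)$ be the action on $\Delta^\Lambda$. After replacing $g$ by $g^2$, we have $g^3\in A$ and $\lambda(g)\in SO(2)$.

For a $2$-element $x\in A$, the product $x\,x^gx^{g^2}$ is a $2$-element centralized by $g$. It is trivial, because $g$ centralizes no $t_i$. Taking determinants gives $\lambda(x)\in SO(2)$. Then $\lambda(x)^3=1$, and so $\lambda(x)=1$. By density, $\lambda$ is trivial on $A\cap P$.

The group $P/(A\cap P)$ is elementary abelian, so $P$ preserves a line in $\Delta^\Lambda$. The character of this line extends to $G$, because $G/A\subset S_3\times C_2$ has a normal $2$-complement. After changing the lift, Lemma 4.3.2 applies. ∎

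### 6.2. Finite groups

**Lemma 6.2.1.** *If $G$ is finite and $P$ is dihedral of order at least $4$, then $G$ has a linear model.*

*Proof.* Choose a central involution $z$ of $P$, and apply Section 5.1 to $P$. By (G1), the pair $(a,c)$ gives a faithful action of $P$ on $\mathbb O$. We have $V=E\oplus U$ and $V'=E\oplus U'$, where $z$ acts as $-1$ on $U$ and $U'$.

For an involution $t\ne z$, we have $C_P(t)=\langle t,z\rangle$. Any two distinct such involutions generate a group containing $z$, so their fixed spaces meet inside $E$.

Recall that we fixed $G$-invariant orientations of the $3$-planes. Define $f=\pm\mathrm{id}$ on $E$, choosing the sign that carries this orientation to the octonion orientation. For one $t\ne z$ in each $P$-conjugacy class, extend $f$ over $V^t=E^t\oplus U^t$ by an isometry $U^t\to(U')^t$, again matching the orientations. This extension is $C_P(t)$-equivariant. Now extend by $P$-equivariance and apply Remark 4.2.2. ∎

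We use three results on linear groups of small degree.

- **(L1)** A nonsolvable finite irreducible subgroup of $U(3)$ has simple image in $PU(3)$ [Bl].
- **(L2)** A finite quasisimple subgroup of $SO(7)$ with center of odd order is one of
$$A_5,\ A_6,\ 3.A_6,\ A_7,\ A_8,\ L_2(7),\ L_2(8),\ L_2(13),\ U_3(3),\ U_4(2),\ Sp_6(2).$$
This is read from the classification of representations of degree at most $7$ in characteristic zero; see [HM]. Group names and character values follow [At].
- **(L3)** The group $U_3(3)$ has a unique nontrivial real representation of dimension $7$, and it is absolutely irreducible [At]. The group $\mathrm{Aut}\,U_3(3)=U_3(3).2$ embeds in $G_2$ [CW].

**Lemma 6.2.2.** *Let $K\subset SO(7)$ be a finite group whose solvable radical has odd order. If $K$ has no component, that is, no quasisimple subnormal subgroup, then $K$ has odd order.*

*Proof.* It is enough to show that $K$ is solvable. The Fitting subgroup $F$ has odd order and contains its centralizer. Its nontrivial complex constituents in $\mathbb R^7$ have odd degree and occur in distinct conjugate pairs.

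If they all have degree $1$, then $K/F$ embeds in $C_2\wr S_3$, so $K$ is solvable. Otherwise $\mathbb R^7=\mathbb R\oplus\mathbb C^3$, with $F$ irreducible on $\mathbb C^3$. A subgroup of index at most $2$ in $K$ then lies in $U(3)$ and has the noncentral nilpotent normal subgroup $F$. It is solvable by (L1). ∎

**Proposition 6.2.3.** *Every finite $G$ has an octonion model.*

*Proof.* If $|G|$ is odd, Lemma 4.3.2 applies. So assume $|G|$ is even, and let $R$ be its solvable radical.

Suppose $|R|$ is even, and let $O$ be the largest normal subgroup of odd order in $R$. Then $G/O$ has a nontrivial normal $2$-subgroup. Let $P_0$ be the intersection of its preimage with $P$. The Frattini argument gives $G=O\,N_G(P_0)$, and $P\subset N_G(P_0)$. Proposition 6.1.1 and Lemma 4.3.1 give a model.

Suppose $|R|$ is odd. By Lemma 6.2.2, $G$ has a component $L$, which occurs in (L2). Each group in that list contains $C_2^2$, and $G$ does not contain $C_2^4$. So $L$ is the only component. Applying Lemma 6.2.2 to the normal subgroup $C_G(L)$ shows that it has odd order. Thus $P$ embeds in $\mathrm{Aut}(L)$.

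In a nontrivial $7$-dimensional representation of $A_6$, an involution has trace $3$. By Lemma 2.2.1, this excludes $A_6$. It also excludes $A_7$, $A_8$, $U_4(2)$ and $Sp_6(2)$, which contain $A_6$. The other cases are as follows.

- If $L=L_2(q)$ with $q=5,7,13$, then $\mathrm{Aut}(L)=PGL_2(q)$. So $P$ is dihedral, and Lemma 6.2.1 applies.
- If $L=3.A_6$, then $V=\mathbb R\oplus\mathbb C^3$. Its character separates the two classes of elements of order $5$, so the image of $G$ in $\mathrm{Aut}(A_6)$ lies in $PGL_2(9)$. Again $P$ is dihedral.
- If $L=L_2(8)$, then $P=C_2^3$. By Burnside's fusion theorem, $N_G(P)$ controls fusion. So Proposition 6.1.1 and Lemma 4.3.1 apply.
- If $L=U_3(3)$, then its centralizer in $SO(7)$ is trivial. By (L3), $G$ is conjugate into $G_2$, and the identity is a model. ∎

### 6.3. Groups of positive dimension

**Proposition 6.3.1.** *If $\dim G>0$, then $G$ has an octonion model.*

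*Proof.* If the center of $G^0$ contains an involution, Proposition 6.1.1 applies. Otherwise $G^0$ is semisimple with center of odd order. By Lemma 2.2.1, it contains neither a maximal torus of $SO(7)$ nor $C_2^4$. Also, $PSU(3)$ has no nontrivial representation of dimension $7$. So $G^0$ is $SO(3)$, $SU(3)$ or $G_2$. Since involutions have trace $-1$, there are two possibilities.

In the first, $G^0$ is $G_2$ or its principal subgroup $SO(3)$, acting absolutely irreducibly. These groups have no outer automorphisms, so $G=G^0\subset G_2$.

In the second, $V=\mathbb R\oplus\mathbb C^3$, and $G^0$ is $SU(3)$ or the standard subgroup $SO(3)\subset SU(3)$. Each element of $G$ is then linear or antilinear on $\mathbb C^3$. The linear elements form a group $OG^0$, where $O$ is a finite group of scalars. It has odd order by Lemma 2.2.1.

Hence $G=OP$ and $P\cap U(3)=G^0$. After conjugation by a scalar, $P$ lies in the group described in (G2). The identity is then a linear model for $P$, and Lemma 4.3.1 applies. ∎

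## 7. The classification

We now put the two parts together and illustrate the result.

### 7.1. The main theorem

**Theorem 7.1.1.** *For a representation $V$ of a compact Lie group $G$, the following are equivalent.*

- (a) *$S^V$ has a $G$-equivariant Hopf structure.*
- (b) *$\pi_V^G(\mathbb S)$ contains an element of Hopf invariant one.*
- (c) *$V$ is admissible.*

*Proof.* Given (a), the Hopf construction is a $G$-map $S^{2V+1}\to S^{V+1}$. On $H$-fixed points it is the Hopf construction of a unital multiplication on $S^{V^H}$. So it has Hopf invariant $\pm1$ whenever $V^H\ne0$, which gives (b).

Proposition 2.1.1 shows that (b) implies (c).

Given (c), Section 2.2 reduces us to a faithful representation of dimension $7$. Propositions 6.2.3 and 6.3.1 provide an octonion model, and Theorem 4.2.3 gives (a). ∎

### 7.2. Examples

**Corollary 7.2.1.** *Let $V$ be a faithful $7$-dimensional representation of a finite group $G$.*

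- (a) *If $G$ is a $2$-group, then $S^V$ has a Hopf structure if and only if $V$ is spin.*
- (b) *If $|G|$ is odd, then $S^V$ has a Hopf structure if and only if no element has a $5$-dimensional fixed space.*

*Proof.* Both conditions are necessary by Theorem 7.1.1.

For (a), suppose $V$ is spin. An involution $t$ lifts to $\pm e_1e_2e_3e_4$. Its centralizer commutes with this lift, so it acts on the $3$-dimensional space $V^t$ by rotations. A subgroup $H\ne1$ has a central involution $t$, so $V^H\subset V^t$ has dimension $0$, $1$ or $3$. In the last case $N_G(H)$ preserves $V^t$, so it centralizes $t$. Thus $V$ is admissible.

For (b), all fixed spaces have odd dimension, and all representations of groups of odd order are spin. ∎

**Example 7.2.2.** Let $G=C_7\rtimes C_9$, where $C_9$ acts through $C_3$. Its faithful real representations of dimension $7$ have the form $\mathbb R\oplus\mathbb C^3$, with $G$ acting freely on the unit sphere of $\mathbb C^3$. By Corollary 7.2.1, they give Hopf $G$-spaces.

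A generator of $C_9$ has all six primitive ninth roots of unity as eigenvalues. No sum $\pm1\pm2\pm4$ is divisible by $9$, so by (G2) this element is not conjugate into $G_2$. Thus $G$ acts faithfully on $S^7$ preserving a Hopf structure, but it does not embed in $G_2$.

**Example 7.2.3.** Let $V$ be the rational irreducible representation of $L_2(8)$ of dimension $7$. It is spin, because the group is perfect with trivial Schur multiplier. Every nontrivial element of odd order has a $1$-dimensional fixed space [At], and $2$-subgroups are handled as in Corollary 7.2.1. So $S^V$ has a Hopf structure. Elements of order $9$ have the same eigenvalues as in Example 7.2.2, so this irreducible representation does not factor through $G_2$.

**Example 7.2.4.** Let $G=C_5\rtimes C_4$ be the Frobenius group of order $20$. Let $V=\sigma\oplus L\oplus U$, where $\sigma$ and $L$ are the sign and rotation representations of $C_4$, and $U$ is the irreducible representation of dimension $4$.

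The restriction to $C_4$ is $1+2\sigma+2L$, so $V$ is spin. The fixed spaces of $C_2$, $C_4$, $C_5$, $D_{10}$ and $G$ have dimensions $3,1,3,1,0$. The restrictions to the maximal subgroups $C_4$ and $D_{10}$ are admissible. However, $C_4$ reverses the orientation of $V^{C_5}=\sigma\oplus L$. So $S^V$ has an equivariant Hopf structure for every proper subgroup of $G$, but not for $G$.
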